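\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\NT}{\operatorname{NT}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\calA{\mathcal{A}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{On the distance from a space of nilpotent matrices\\ to a triangularizable one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a skew field of finite dimension $q$ over a central subfield $\K_0$
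with at least $n$ elements. We prove that every $\K_0$-linear space of nilpotent
$n\times n$ matrices over $\K$, whatever its dimension, has a subspace of codimension
at most $6qn\lceil\sqrt n\,\rceil$ that is similar to a space of strictly
upper-triangular matrices. The theorems of Gerstenhaber, Serezhkin and de Seguins
Pazzis describe the spaces of maximal dimension $q\binom n2$; our result describes all
nilpotent spaces, up to an error of lower order. We also prove that no bound linear in
$n$ can hold: over every field, there are nilpotent spaces in which every
triangularizable subspace has codimension at least $\frac n8(\log_2 n-4)$.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a skew field and $\K_0$ is a subfield of its center, with
$q:=\dim_{\K_0}\K$ finite. We view the algebra $\Mat_n(\K)$ of all $n\times n$ matrices
as a vector space over $\K_0$, and $\K^n$ as a right vector space over $\K$. The strictly
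upper-triangular matrices form the subspace $\NT_n(\K)$. For an integer $j\geq 0$, we
set $[j]:=\{1,\dots,j\}$.

A linear subspace $\calV$ of $\Mat_n(\K)$ is \emph{nilpotent} if it consists of nilpotent
matrices. Such a space is \emph{triangularizable} if $P\calV P^{-1}\subset\NT_n(\K)$ for
some $P\in\GL_n(\K)$. The fundamental result on nilpotent spaces is the following one.

\begin{theo}[Gerstenhaber \cite{Ger}, Serezhkin \cite{Ser}, de Seguins Pazzis \cite{dSPskew}]
\label{classical}
A nilpotent subspace of $\Mat_n(\K)$ has dimension at most $q\binom n2$ over $\K_0$, and
it is triangularizable if it reaches that bound.
\end{theo}

Smaller nilpotent spaces need not be triangularizable, nor even reducible, as soon as
$n\geq 3$ (see \cite{MOR}), and no classification of them is known. Still,
Theorem~\ref{classical} suggests that triangularity is the only reason for which a
nilpotent space can be large. To make this precise, we denote by $\tau(\calV)$ the least
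codimension in $\calV$, over $\K_0$, of a triangularizable subspace of $\calV$. Here is
our main result.

\begin{theo}\label{upper}
Assume that $\#\K_0\geq n$. Then every nilpotent subspace $\calV$ of $\Mat_n(\K)$
satisfies
$$\tau(\calV)\leq 6\,q\,n\,\lceil\sqrt n\,\rceil.$$
\end{theo}

There is no assumption on the dimension of $\calV$ or on the characteristic of $\K$. In
particular, if $\dim\calV\geq\varepsilon qn^2$ for a fixed $\varepsilon>0$, then a single
conjugate of $\NT_n(\K)$ accounts for all but a fraction $O(n^{-1/2})$ of the dimension
of $\calV$.

Direct sums of irreducible $3\times3$ examples show that $\tau(\calV)$ can grow linearly
with $n$, and one could expect this to be the worst case. It is not.

\begin{theo}\label{lower}
For every field $\F$ and every $n\geq 1$, there is a nilpotent $\F$-linear subspace
$\calV$ of $\Mat_n(\F)$ such that
$$\tau(\calV)\geq\frac n8\,(\log_2n-4).$$
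\end{theo}

Many extensions of Theorem~\ref{classical} replace $\Mat_n(\K)$ with a smaller ambient
space $\calS$, and show that the greatest dimension of a nilpotent subspace of $\calS$ is
attained by a triangularizable one. This was done by Meshulam and Radwan for complex
semisimple Lie algebras, with the case of equality due to Draisma, Kraft and Kuttler (see
\cite{DKK}); by de Seguins Pazzis for symmetric and alternating endomorphisms
\cite{dSPstructured}; and by Li, Qiao, Wigderson, Wigderson and Zhang for the matrices
supported by a directed graph \cite{LQWWZ}. Theorem~\ref{upper} immediately gives a
version of this principle for \emph{every} ambient space, and Theorem~\ref{lower} shows
that it needs a superlinear error term.

\begin{cor}
Assume that $\#\K_0\geq n$, and let $\calS$ be any linear subspace of $\Mat_n(\K)$. The
greatest dimension of a nilpotent subspace of $\calS$ exceeds
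$$\max_{P\in\GL_n(\K)}\dim_{\K_0}\bigl(\calS\cap P\,\NT_n(\K)\,P^{-1}\bigr)$$
by at most $6qn\lceil\sqrt n\,\rceil$.
\end{cor}

Another line of research deals with affine spaces of invertible matrices. Those of maximal
dimension are classified in \cite{dSPaffine,dSPunits}, under assumptions on the
cardinality of the field. If $\calA$ is any such space over an algebraically closed field
and $A\in\calA$, then $A^{-1}\calA-I_n$ is a nilpotent linear space. Hence:

\begin{cor}
Let $\F$ be algebraically closed, and let $\calA$ be an affine subspace of $\Mat_n(\F)$
that is included in $\GL_n(\F)$. Then every point of $\calA$ lies in an affine subspace of
$\calA$, of codimension at most $6n\lceil\sqrt n\,\rceil$, that is included in
$P\,(I_n+\NT_n(\F))\,Q$ for some $P,Q$ in $\GL_n(\F)$.
\end{cor}

Two questions are not settled here. We do not determine the order of magnitude of the
greatest value of $\tau(\calV)$, which lies between $n\log n$ and $n^{3/2}$. Nor do we
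remove the assumption $\#\K_0\geq n$, which is the one of Gerstenhaber's original article.

The proof of Theorem~\ref{upper} looks at the matrices of $\calV$ that vanish at about
$6\sqrt n$ generic vectors. Our key lemma, to which Section~\ref{keysection} is devoted,
says that the ranges of these matrices lie in a common hyperplane. If they did not, we
would reduce the equation $My=y$, for $y$ in a generic $k$-dimensional subspace, to fewer
than $k$ quadratic equations on $y$, and it would have a non-zero solution. We derive
Theorem~\ref{upper} in Section~\ref{uppersection}. Theorem~\ref{lower} is proven in
Section~\ref{lowersection}, which can be read independently.

Several ingredients have earlier sources. The study of $\calV$ through the maps
$M\mapsto My$, and the appearance of quadratic forms in that study, come from
\cite{dSPaffine,dSPprimitive,dSPunits}. Lemma~\ref{relations} below is a form of a lemma of
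Flanders \cite{Flanders}. Tangent spaces to loci of low rank are used in a similar spirit
by Cohen and Moshkovitz \cite{CM}. The recursion of Section~\ref{lowersection} is modeled
on Kotzig's description of the graphs with a unique perfect matching \cite{Kotzig}.

We close this introduction with two standard facts.

\begin{lemme}\label{standard}
Let $\calV$ be a nilpotent subspace of $\Mat_n(\K)$.
\begin{enumerate}[(a)]
\item The space $\calV$ is triangularizable if and only if, for some $m$, every product
of $m$ elements of $\calV$ is zero.
\item Assume that $\#\K_0\geq n$, and let $M_1,\dots,M_r$ belong to $\calV$. Then
$(t_1M_1+\dots+t_rM_r)^n=0$ for central indeterminates $t_1,\dots,t_r$.
\end{enumerate}
\end{lemme}

\begin{proof}
The condition in (a) is clearly necessary. If it holds, the $\K$-subspaces spanned by
$\calV^i\K^n$ decrease to zero, and a basis adapted to them triangularizes $\calV$. In
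(b), the coordinates over $\K_0$ are homogeneous polynomials of degree $n$ that vanish on
$\K_0^r$. Such polynomials are zero when $n\leq\#\K_0$.
\end{proof}

\section{The key lemma}\label{keysection}

In this section, $\F$ is an infinite field and $n\geq1$.

\subsection{Generic vectors}

Let $x_1,x_2,\dots$ be columns of size $n$ whose entries are independent indeterminates
over $\F$. Let $\LL$ be the field that all those entries generate over $\F$, and let
$\Omega$ be an algebraic closure of $\LL$. By an \emph{index set}, we mean a finite set of
positive integers. For an index set $I$, we denote by $\F_I$ the field generated over $\F$
by the entries of the $x_i$ with $i\in I$.

Unless stated otherwise, spaces of rows or of matrices are now taken over $\LL$, and a
subspace of $\Mat_n(\F)$ is identified with its $\LL$-linear span. A subscript $\Omega$
indicates extension of scalars. A space is \emph{defined over $\F_I$} if it has a basis
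with entries in $\F_I$. Given $\calW\subset\Mat_n(\LL)$, we set
$$\calW_I:=\{M\in\calW:\ \forall i\in I,\ Mx_i=0\}
\quad\text{and}\quad
N(\calW):=\{\varphi\in\Mat_{1,n}(\LL):\ \varphi\,\calW=0\}.$$
For a space $\calW$ of rows or of matrices, we denote by $\langle\calW\rangle_J$ the
smallest space that is defined over $\F_J$ and includes $\calW$. The following
observations will be used constantly.

\begin{itemize}
\item[(A)] If $\calW$ is defined over $\F_J$, then $\calW_I$ and $N(\calW_I)$ are defined
over $\F_{I\cup J}$. A permutation $\pi$ of the indices that fixes $J$ pointwise induces an
automorphism of $\LL$, which preserves $\calW$ and maps $\calW_I$ to $\calW_{\pi(I)}$.

\item[(B)] A space that is defined over $\F_I$ and over $\F_J$ is defined over
$\F_{I\cap J}$. Indeed, its basis in reduced echelon form has its entries in
$\F_I\cap\F_J=\F_{I\cap J}$.

\item[(C)] Let $\calW$ be defined over $\F_{J\cup T}$, and let $J'\supset J$ be disjoint
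from $T$. Then $\langle\calW\rangle_{J'}=\langle\calW\rangle_J$. Indeed, choose a basis of
$\calW$ that consists of polynomials in the entries of the $x_i$, $i\in T$, with
coefficients over $\F_J$. A linear form over $\F_{J'}$ vanishes on $\calW$ if and only if
it vanishes at all those coefficients. So both spaces are the span of the coefficients.
\end{itemize}

\begin{Def}
A linear subspace $\calV$ of $\Mat_n(\F)$ is called \emph{$\ell$-thick} when
$\langle\calV_{[\ell]}\rangle_\emptyset=\calV$.
\end{Def}

\begin{lemme}[Key lemma]\label{key}
Let $\ell\geq6\lceil\sqrt n\,\rceil$, and let $\calV$ be an $\ell$-thick nilpotent subspace
of $\Mat_n(\F)$. Then $N(\calV)\neq\{0\}$. In other words, some hyperplane of $\F^n$
includes the range of every matrix of $\calV$.
\end{lemme}

We need one preliminary result.

\begin{lemme}\label{relations}
Let $I$ and $J$ be disjoint index sets, and let $\calW\subset\Mat_n(\LL)$ be defined over
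$\F_J$. Let $(\varphi_i)_{i\in I}$ be rows such that $\sum_{i\in I}\varphi_iMx_i=0$ for all
$M\in\calW$. Then every $\varphi_i$ belongs to $N(\calW_I)$.
\end{lemme}

\begin{proof}
Let $i\in I$ and $a\in[n]$, and let $D$ be the partial derivative with respect to the
$a$-th entry of $x_i$. It maps $\calW$ into itself, since $\calW$ has a basis that $D$
annihilates. For $M\in\calW_I$, differentiating the equations $Mx_j=0$ gives
$(DM)x_j=0$ for $j\in I\setminus\{i\}$, and $(DM)x_i=-Me_a$, where $e_a$ is the $a$-th
standard basis vector. The assumption, applied to $DM$, yields $\varphi_iMe_a=0$.
\end{proof}

\subsection{Setting things up}\label{setup}

We prove Lemma~\ref{key} by contradiction, so we assume that $N(\calV)=\{0\}$. This
property is preserved when $\F$ is replaced with its algebraic closure. So is nilpotency,
by Lemma~\ref{standard}, and so is thickness, by the description given in (C). Hence, we
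may assume that $\F$ is algebraically closed. Note that $\ell<n$, since otherwise
$\calV_{[\ell]}=\{0\}$ and then $\calV=\{0\}$. Set $s:=\lceil\sqrt n\,\rceil$.

For $0\leq j\leq\ell$, we put
$$\calV^j:=\langle\calV_{[\ell]}\rangle_{[j]}\quad\text{and}\quad N^j:=N(\calV^j)$$
(in this section, superscripts are only labels). These spaces are defined over $\F_{[j]}$.
We have $\calV_{[\ell]}\subset\calV^j\subset\calV_{[j]}$, and thickness gives
$$\{0\}=N^0\subset N^1\subset\dots\subset N^\ell.$$
For $j\in[\ell]$, set $d_j:=\dim N^j-\dim N^{j-1}$. The next claim will allow us to move
down this chain.

\begin{claim}\label{absorb}
Let $j\in[\ell]$, and let $T$ be an index set, disjoint from $[j]$, such that
$\#T+d_j\leq\ell-j$. Then
$$N^j\cap N(\calV_{[j-1]\cup T})\subset N^{j-1}.$$
\end{claim}

\begin{proof}
Set $\calW:=\calV^{j-1}$. As $\calW_{\{j,\dots,\ell\}}=\calV_{[\ell]}$, we have
$\langle\calW_{\{j,\dots,\ell\}}\rangle_{[j-1]}=\calW$. By (A) and (C), it follows that
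\begin{equation}\label{closed}
\langle\calW_S\rangle_{[j]}=\langle\calW_S\rangle_{[j-1]}=\calW
\quad\text{whenever $S\cap[j]=\emptyset$ and $\#S\leq\ell-j+1$.}
\end{equation}
For an index set $S$ that is disjoint from $[j]$, put $B_S:=N^j\cap N(\calW_S)$. This space
lies between $N^{j-1}$ and $N^j$, it increases with $S$, and by (A) its dimension depends
only on $\#S$. That dimension cannot increase strictly $d_j+1$ times. Therefore, we can
find a non-empty $S\supset T$, disjoint from $[j]$, such that $\#S\leq\#T+d_j+1$ and
$$\forall i\in S,\quad B_S=B_{S\setminus\{i\}}.$$
By (A) and (B), the space $B_S$ is defined over $\F_{[j]}$. Since it annihilates
$\calW_S$, it annihilates $\calW$ by \eqref{closed}. Thus $B_T\subset B_S\subset N^{j-1}$.
The conclusion follows because $\calW_T\subset\calV_{[j-1]\cup T}$.
\end{proof}

Next, we choose the subspace in which an eigenvector will be found. By (A), the dimension
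of $N(\calV_T)$ depends only on $t=\#T$. We denote it by $\nu(t)$; this is a non-decreasing
function of $t$, bounded above by $n$. Since
$$\sum_{k=1}^{2s}\bigl(\nu(k+1)-\nu(k-1)\bigr)\leq2n<\sum_{k=1}^{2s}k,$$
there is an integer $k\in[2s]$ such that
\begin{equation}\label{choicek}
\nu(k+1)-\nu(k-1)<k.
\end{equation}
Moreover $\sum_jd_j\leq n\leq s^2$, so fewer than $s$ indices $j$ satisfy $d_j>s$. Hence,
we can fix an index set $I$ such that
\begin{equation}\label{choiceI}
I\subset[3s],\qquad\#I=k,\qquad\text{and}\qquad\forall j\in I,\ d_j\leq s.
\end{equation}
Finally, we set $p:=\ell+1$ and
$$A:=N(\calV_I),\qquad A^+:=N(\calV_{I\cup\{p\}}),\qquad H:=A^+/A.$$
By \eqref{choicek}, we have $\dim H<k$.

\subsection{An embedding of $A$ into $H^I$}

Let $\varphi\in A$. The linear form $M\mapsto\varphi Mx_p$ on $\calV$ vanishes on
$\calV_I$. Hence, there are rows $\alpha_i$ such that
\begin{equation}\label{defsigma}
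\forall M\in\calV,\quad\varphi Mx_p=\sum_{i\in I}\alpha_iMx_i.
\end{equation}
Lemma~\ref{relations}, applied to $I\cup\{p\}$, shows that each $\alpha_i$ lies in $A^+$.
Applied to $I$, it shows that each $\alpha_i$ is unique modulo $A$. This defines a linear
map
$$\sigma:A\longrightarrow H^I,\qquad
\varphi\longmapsto(\sigma_i(\varphi))_{i\in I}:=(\alpha_i+A)_{i\in I}.$$

\begin{claim}\label{injective}
The map $\sigma$ is injective.
\end{claim}

\begin{proof}
The kernel of $\sigma$ consists of the rows $\varphi\in A$ for which \eqref{defsigma} can
be solved with every $\alpha_i$ in $A$. So it is defined over $\F_{I\cup\{p\}}$. Take
$\varphi\in\Ker\sigma$ with entries in that field, along with such rows $\alpha_i$. We
have to prove that $\varphi=0$.

Since $\calV^{3s}\subset\calV_{[3s]}\subset\calV_I$, we have $\varphi\in N^{3s}$. As
$N^0=\{0\}$, it suffices to prove, for every $j\in[3s]$, that $\varphi\in N^j$ implies
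$\varphi\in N^{j-1}$. So let $j\in[3s]$ be such that $\varphi\in N^j$.

\begin{itemize}
\item Assume that $j\notin I$. By (C), the space $\langle\LL\varphi\rangle_{[j]}$ is defined
over $\F_{[j-1]}$. It is included in $N^j$, and hence it annihilates $\calV_{[\ell]}$.
Therefore, it annihilates $\langle\calV_{[\ell]}\rangle_{[j-1]}$, which shows that
$\varphi\in N^{j-1}$.

\item Assume that $j\in I$. Set $I':=I\setminus\{j\}$ and
$$\calW:=\{M\in\calV_{I'}:\ \forall\alpha\in A,\ \alpha Mx_j=0\}.$$
This space is defined over $\F_I$. The rows of $N(\calV_{I'})$ impose no condition, so its
codimension in $\calV_{I'}$ is at most $\nu(k)-\nu(k-1)\leq k-1$. By \eqref{defsigma}, we
have $\varphi Mx_p=0$ for all $M\in\calW$, and Lemma~\ref{relations} yields
$\varphi\,\calW_{\{p\}}=0$. It follows that the space of rows
$$R:=\varphi\,\calV_{I'\cup\{p\}}$$
has dimension $r\leq k-1$.

The space $R$ is defined over $\F_{I\cup\{p\}}$. Pairing a basis over that field with
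$x_{p+1},\dots,x_{p+r}$ gives an $r\times r$ matrix whose determinant is a non-zero
polynomial in the entries of those vectors. Hence, no non-zero row of $R$ vanishes at all
of $x_{p+1},\dots,x_{p+k-1}$, and we obtain
$$\varphi\in N(\calV_{I'\cup\{p,\dots,p+k-1\}})\subset N(\calV_{[j-1]\cup T}),$$
where $T:=(I\setminus[j])\cup\{p,\dots,p+k-1\}$. By \eqref{choiceI},
$$\#T+d_j\leq(3s-j)+2s+s\leq\ell-j.$$
Claim~\ref{absorb} then gives $\varphi\in N^{j-1}$.\qedhere
\end{itemize}
\end{proof}

We extend $\sigma$ to an injective linear map from $A_\Omega$ to $(H_\Omega)^I$. The
solutions $(\varphi,(\alpha_i))$ of \eqref{defsigma} over $\Omega$, with
$\varphi\in A_\Omega$, are linear combinations of such solutions over $\LL$. Hence, the
extended map can be computed from any solution of \eqref{defsigma} over $\Omega$.

\subsection{The rows that annihilate $\calV y$}

Here, we take a non-zero family $(t_i)_{i\in I}$ of elements of $\Omega$, we set
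$$y:=\sum_{i\in I}t_ix_i,$$
and we take a row $\varphi\in\Mat_{1,n}(\Omega)$ such that $\varphi My=0$ for all
$M\in\calV_\Omega$. Note that $y\neq0$ because $k<n$. We stress that the $t_i$ may depend
on the $x_i$, so that $y$ need not be a generic vector. What replaces genericity is the
following Bertini-type statement.

\begin{claim}\label{transversal}
Let $M\in\calV_\Omega$ satisfy $My=0$ and $\varphi Mx_i=0$ for all $i\in I$. Then
$\varphi M=0$.
\end{claim}

\begin{proof}
Scaling $y$, we may assume that $t_{i_0}=1$ for some $i_0\in I$. Let $\F(y)$ be the field
generated by the entries of $y$, and let $\delta$ be its transcendence degree over $\F$.
As $\F$ is perfect, the $\F$-derivations of $\F(y)$ form a vector space of dimension
$\delta$ over $\F(y)$. Such a derivation $D$ is determined by $Dy$. Thus, the columns $Dy$
form a $\delta$-dimensional subspace $G$ of $\F(y)^n$.

Let $M'\in\calV_\Omega$ have its entries in $\F(y)$ and satisfy $M'y=0$. For every such
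$D$, we have $DM'\in\calV_\Omega$, whence
$$\varphi M'(Dy)=-\varphi\,(DM')\,y=0.$$
The matrix $M$ is an $\Omega$-linear combination of such matrices $M'$. Therefore, the row
$\xi:=\varphi M$ annihilates $G$.

Assume that $\xi\neq0$. The annihilator of $G$ has a basis of $n-\delta$ rows with entries
in $\F(y)$. Scale $\xi$ so that one of its coordinates in that basis equals $1$. Then the
transcendence degree of $\F(y,\xi)$ over $\F$ is at most $\delta+(n-\delta-1)=n-1$. For
each $i\in I\setminus\{i_0\}$, the column $x_i$ satisfies the non-trivial linear equation
$\xi x_i=0$. So adjoining $t_i$ and the entries of $x_i$ increases the transcendence degree
by at most $n$. We end up with a field of transcendence degree at most $kn-1$ over $\F$.
However, this field also contains the entries of $x_{i_0}=y-\sum_{i\neq i_0}t_ix_i$, and
hence it includes $\F_I$, whose transcendence degree is $kn$. This is a contradiction.
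\end{proof}

\begin{claim}\label{rankone}
The row $\varphi$ belongs to $A_\Omega$, and there exists $h\in H_\Omega$ such that
$\sigma_i(\varphi)=t_ih$ for all $i\in I$.
\end{claim}

\begin{proof}
Every matrix of $\calV_I$ satisfies the assumptions of Claim~\ref{transversal}, and hence
$\varphi\in A_\Omega$. The same claim shows that the linear form $M\mapsto\varphi Mx_p$ on
$\calV_\Omega$ vanishes on the common kernel of the maps $M\mapsto My$ and
$M\mapsto\varphi Mx_i$, for $i\in I$. So there are a row $\alpha$ and scalars $c_i$ such
that
$$\forall M\in\calV_\Omega,\quad
\varphi Mx_p=\alpha My+\sum_{i\in I}c_i\,\varphi Mx_i
=\sum_{i\in I}(t_i\alpha+c_i\varphi)Mx_i.$$
Thus, $t_i\alpha+c_i\varphi$ lies in $A^+_\Omega$ and represents $\sigma_i(\varphi)$. Since
some $t_i$ is non-zero and $\varphi\in A_\Omega$, we get $\alpha\in A^+_\Omega$, and we
take for $h$ the class of $\alpha$.
\end{proof}

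\subsection{Conclusion}

Let $i\in I$. As $\sigma$ is injective, the linear form $\varphi\mapsto\varphi x_i$ on
$A_\Omega$ factors through $\sigma$. Hence, there are linear forms $\lambda_{i,j}$ on
$H_\Omega$ such that
$$\forall i\in I,\ \forall\varphi\in A_\Omega,\quad
\varphi x_i=\sum_{j\in I}\lambda_{i,j}\bigl(\sigma_j(\varphi)\bigr).$$
Now, consider the equation
\begin{equation}\label{quadrics}
\sum_{(i,j)\in I^2}t_it_j\,\lambda_{i,j}=0
\end{equation}
in the dual space of $H_\Omega$. This is a system of $\dim H$ homogeneous quadratic
equations in $k$ unknowns. Since $\dim H<k$ and $\Omega$ is algebraically closed, it has a
non-zero solution $(t_i)_{i\in I}$. Set $y:=\sum_{i\in I}t_ix_i$, which is non-zero.

Let $\varphi$ be any row that annihilates $\calV_\Omega\,y$, and take $h$ as in
Claim~\ref{rankone}. By \eqref{quadrics},
$$\varphi y=\sum_{(i,j)\in I^2}t_it_j\,\lambda_{i,j}(h)=0.$$
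It follows that $y\in\calV_\Omega\,y$, i.e.\ $My=y$ for some $M\in\calV_\Omega$. Yet every
matrix of $\calV_\Omega$ is nilpotent by Lemma~\ref{standard}. This contradiction
completes the proof of Lemma~\ref{key}.

\section{Proving the upper bound}\label{uppersection}

\subsection{The case of an infinite field}\label{infinite}

Let $\F$ be an infinite field. We fix an integer $m\geq1$ and we set
$\ell:=6\lceil\sqrt m\,\rceil$. Let $E$ be an $\F$-vector space of dimension at most $m$,
and let $\calV$ be a nilpotent subspace of $\End(E)$. We shall construct a triangularizable
subspace $\Theta(\calV)$ of $\calV$ without making any choice.

Denote by $\rho(\calV)$ the greatest rank of the evaluation maps
$$M\in\calV\longmapsto(My_1,\dots,My_\ell)\in E^\ell,
\qquad\text{for }(y_1,\dots,y_\ell)\in E^\ell.$$
Obviously, $\rho(\calV)\leq\ell m$. Denote by $\calV^\circ$ the sum of the kernels of those
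evaluation maps that have rank $\rho(\calV)$.

Assume that $E\neq\{0\}$, choose a basis of $E$, and use the notation of
Section~\ref{keysection}. As $\F$ is infinite, $\rho(\calV)$ is the codimension of
$\calV_{[\ell]}$ in $\calV$. Let $\theta$ be an $\F$-linear form on $\calV$. Then $\theta$
vanishes on $\calV_{[\ell]}$ if and only if all the minors of size $\rho(\calV)+1$ of the
map $M\mapsto(My_1,\dots,My_\ell,\theta(M))$ are zero as polynomials in
$(y_1,\dots,y_\ell)$. Since the tuples of maximal rank are Zariski dense, this happens if
and only if $\theta$ vanishes on $\calV^\circ$. Hence,
$$\calV^\circ=\langle\calV_{[\ell]}\rangle_\emptyset
\quad\text{and}\quad(\calV^\circ)_{[\ell]}=\calV_{[\ell]}.$$
It follows that $\calV^\circ$ is $\ell$-thick and that
\begin{equation}\label{budget}
\rho(\calV)=\dim(\calV/\calV^\circ)+\rho(\calV^\circ).
\end{equation}

By Lemma~\ref{key}, the sum $E'$ of the ranges of the elements of $\calV^\circ$ is a proper
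subspace of $E$. It is invariant under $\calV^\circ$. The restrictions to $E'$ form a
nilpotent subspace $\calV'$ of $\End(E')$, and clearly
$\rho(\calV')\leq\rho(\calV^\circ)$. By induction on $\dim E$, we define
$$\Theta(\calV):=\bigl\{M\in\calV^\circ:\ M_{|E'}\in\Theta(\calV')\bigr\},$$
starting from $\Theta(\calV):=\{0\}$ when $E=\{0\}$.

The elements of $\Theta(\calV)$ map $E$ into $E'$, so $\Theta(\calV)$ is triangularizable
by induction. Likewise, by induction and \eqref{budget},
\begin{equation}\label{codim}
\dim\bigl(\calV/\Theta(\calV)\bigr)
\leq\dim(\calV/\calV^\circ)+\rho(\calV')\leq\rho(\calV)\leq6m\lceil\sqrt m\,\rceil.
\end{equation}
Finally, the definitions of $\calV^\circ$, $E'$ and $\calV'$ involve no basis and are
compatible with the automorphisms of $\F$. Therefore,
\begin{equation}\label{equivariance}
\Theta(g\calV g^{-1})=g\,\Theta(\calV)\,g^{-1}
\quad\text{for every semilinear bijection $g$ of $E$.}
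\end{equation}

\subsection{The case of a skew field}

Let $\calV$ be as in Theorem~\ref{upper}. Denote by $Z$ the center of $\K$, and write
$e:=\dim_{\K_0}Z$ and $\dim_Z\K=d^2$, so that $q=ed^2$. Let $\F$ be a separable closure of
$Z$. This is an infinite field that splits $\K$, and hence we can identify
$$\Mat_n(\K)\otimes_Z\F=\End_\F(E),\qquad\text{where }\dim_\F E=m:=nd.$$
Let $\calU$ be the $Z$-linear span of $\calV$. By Lemma~\ref{standard}, the space
$\calU\otimes_Z\F$ is nilpotent.

The Galois group of $\F$ over $Z$ acts on $\End_\F(E)$ by semilinear ring automorphisms
that preserve $\calU\otimes_Z\F$. By the Skolem--Noether theorem, each of them is the
conjugation by a semilinear bijection of $E$. Thus, \eqref{equivariance} shows that
$\Theta(\calU\otimes_Z\F)$ is invariant under the Galois group. By Galois descent, it
equals $\calU'\otimes_Z\F$ for some $Z$-linear subspace $\calU'$ of $\calU$.

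Set $\calW:=\calV\cap\calU'$. Every product of $m$ elements of $\calW$ is zero, so $\calW$
is triangularizable over $\K$ by Lemma~\ref{standard}. Moreover, \eqref{codim} and the
inequality $\lceil\sqrt{nd}\,\rceil\leq d\lceil\sqrt n\,\rceil$ give
$$\dim_{\K_0}(\calV/\calW)\leq e\dim_Z(\calU/\calU')
\leq6\,e\,nd\,\lceil\sqrt{nd}\,\rceil\leq6\,q\,n\,\lceil\sqrt n\,\rceil.$$
This proves Theorem~\ref{upper}.

\section{Proving the lower bound}\label{lowersection}

Here, $\F$ is an arbitrary field. Let $(E,\omega)$ be a symplectic space over $\F$. We say
that an endomorphism $X$ of $E$ is \emph{alternating} when $\omega(z,Xz)=0$ for all
$z\in E$. In that case, $\omega(Xz,z')=\omega(z,Xz')$ for all $z,z'$. Hence
$\omega(z,X^{2i}z)=\omega(X^iz,X^iz)$ and $\omega(z,X^{2i+1}z)=\omega(X^iz,X(X^iz))$, which
shows that
\begin{equation}\label{powers}
\forall z\in E,\ \forall i\geq0,\quad\omega(z,X^iz)=0.
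\end{equation}

\subsection{The construction}

For each $h\geq0$, we construct a symplectic space $E_h$ of dimension $2^{h+1}-2$, and a
linear space $\calV_h$ of nilpotent alternating endomorphisms of $E_h$. We start from
$E_0=\{0\}$. Then, we define $E_{h+1}$ as the orthogonal direct sum of two copies $E'$ and
$E''$ of $E_h$ and of a plane with basis $(u,v)$, where $\omega(u,v)=1$.

For $(X,Y,a,b)\in\calV_h\times\calV_h\times E'\times E''$, let $M=M(X,Y,a,b)$ be the
endomorphism of $E_{h+1}$ that maps $z=x+y+\alpha u+\beta v$, with $x\in E'$ and
$y\in E''$, to
\begin{equation}\label{defM}
Mz:=(Xx+\alpha a)+(Yy+\beta b)-\omega(b,y)\,u+\omega(a,x)\,v.
\end{equation}
The map $(X,Y,a,b)\mapsto M(X,Y,a,b)$ is linear and injective, and we define $\calV_{h+1}$
as its range.

\begin{claim}
Every element of $\calV_{h+1}$ is alternating and nilpotent.
\end{claim}

\begin{proof}
With the above notation,
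$$\omega(z,Mz)=\alpha\,\omega(x,a)+\beta\,\omega(y,b)
+\beta\,\omega(b,y)+\alpha\,\omega(a,x)=0.$$
Next, extend the scalars to an algebraic closure of $\F$, and assume that $Mz=\lambda z$
for some $\lambda\neq0$. Then $x=\alpha(\lambda-X)^{-1}a$. As $(\lambda-X)^{-1}$ is a
polynomial in $X$, identity \eqref{powers} gives $\omega(a,x)=0$. The coefficient of $v$ in
\eqref{defM} then shows that $\beta=0$. Symmetrically, $\alpha=0$. Hence $x=0$ and $y=0$,
so that $z=0$. Thus, $M$ has no non-zero eigenvalue.
\end{proof}

\subsection{The triangularizable subspaces of $\calV_h$}

\begin{claim}\label{recursion}
For all $h\geq0$, one has $\tau(\calV_{h+1})\geq2\,\tau(\calV_h)+2^h-1$.
\end{claim}

\begin{proof}
Let $\calW$ be a triangularizable subspace of $\calV_{h+1}$. Set
\begin{align*}
A&:=\{a:\ M(0,0,a,0)\in\calW\},\\
\calU&:=\{(X,Y):\ \exists a,\ M(X,Y,a,0)\in\calW\},\\
B&:=\{b:\ \exists(X,Y,a),\ M(X,Y,a,b)\in\calW\}.
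\end{align*}
Applying the rank theorem twice, we find $\dim\calW=\dim A+\dim\calU+\dim B$.

The operator $M(X,Y,a,0)$ leaves $E''$, $\F v$ and $E'\oplus\F v$ invariant. It induces $Y$
on $E''$, and $X$ on $(E'\oplus\F v)/\F v$. By Lemma~\ref{standard}, both projections of
$\calU$ are therefore triangularizable. Hence, the codimension of $\calU$ in
$\calV_h\times\calV_h$ is at least $2\,\tau(\calV_h)$.

Now, let $a,a'$ belong to $A$, and let $P,P'$ be elements of $\calW$ whose last parameters
are $b$ and $b'$, respectively. By \eqref{defM}, the coefficient of $u$ in $PP'v=Pb'$ is
$-\omega(b,b')$. Moreover, $M(0,0,a,0)\,M(0,0,a',0)$ maps $x+y+\alpha u+\beta v$ to
$\alpha\,\omega(a,a')\,v$. Therefore,
$$M(0,0,a,0)\,M(0,0,a',0)\,PP'\,v=-\omega(a,a')\,\omega(b,b')\,v.$$
A product of elements of $\calW$ is nilpotent, and so $\omega(a,a')\,\omega(b,b')=0$. It
follows that one of the spaces $A$ and $B$ is totally isotropic. Its codimension in $E'$ or
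in $E''$ is then at least $\frac12\dim E_h=2^h-1$. Adding up the codimensions proves the
claim.
\end{proof}

\subsection{Conclusion}

Starting from $\tau(\calV_0)=0$, Claim~\ref{recursion} gives by induction
$$\tau(\calV_h)\geq(h-2)\,2^{h-1}+1.$$
Theorem~\ref{lower} is obvious for $n\leq16$. For $n>16$, choose $h$ such that
$2^{h+1}\leq n<2^{h+2}$. Adding zero rows and columns turns $\calV_h$ into a nilpotent
subspace $\calV$ of $\Mat_n(\F)$, and $\tau(\calV)=\tau(\calV_h)$ by Lemma~\ref{standard}.
Since $2^{h-1}>n/8$ and $h-2>\log_2n-4>0$, we obtain
$\tau(\calV)\geq\frac n8(\log_2n-4)$. This proves Theorem~\ref{lower}.

\end{document}
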